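\documentclass[preprint,amsmath,amssymb,jcp]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{Structural, vibrational, and elastic properties of glasses from isostructural potentials: what the structure fixes and what it leaves free}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the interatomic potentials of finite range that share the inherent structures of a given glass model, and ask which other properties they must share. We prove that the harmonic vibrational spectrum is free. Any potential can be modified so that its minima, saddle points, energies, and elastic constants are exactly preserved, while its vibrational density of states approaches any prescribed one. The modification is independent of the system size, and can be made to change the forces by an arbitrarily small amount. In contrast, elasticity is fixed up to one factor. Two potentials that share a stress-free glass and six independent local rearrangements of it have proportional stiffness tensors and, in the isotropic case, a single rearrangement determines Poisson's ratio. We apply these results to the published comparison of three potentials for a calcium aluminosilicate glass.
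\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Molecular dynamics (MD) models of glasses are usually validated on their structure, and then used to predict other properties. This practice relies on the idea that two potentials giving the same structure will behave alike in other respects. It is therefore important to know for which properties the idea is correct.

Calcium aluminosilicate (CAS) glasses provide a clear test. Bauchy \cite{bauchy} quenched (SiO$_2$)$_{0.60}$(Al$_2$O$_3$)$_{0.10}$(CaO)$_{0.30}$ with the potentials of Matsui, Jakse, and Delaye. The three structures were similar, but the vibrational densities of states (VDOS) and the elastic moduli were not. Jakse's potential was the best for structure and elasticity, and Matsui's for vibrations. Later potentials were fitted to structure, density, and stiffness together, and adding the VDOS to the fit brought little gain for multicomponent glasses \cite{shik}. It is also known that quite different pair potentials can have close pair statistics \cite{wang}. Recently, two potentials with very similar structure and glassy dynamics were found to have very different non-phononic spectra \cite{mocanu}. These studies compare a few potentials whose structures agree only approximately. They do not tell whether the differences would vanish for identical structures, or how large they can be.

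In this paper, we answer both questions at zero temperature for many-body potentials of finite range. With the inherent structures, their energies, and their elastic constants held exactly fixed, the VDOS can still be given any shape (Theorems \ref{th:struc} and \ref{th:vib}). In contrast, a glass and its local rearrangements fix the elastic constants up to a common factor, and every value of that factor occurs (Theorem \ref{th:elas}). The work is analytical, and the only numerical data used are those of Ref.~\cite{bauchy}.

\section{Potentials}
\label{sec:pot}

A configuration $x=(x_i)$ is a finite or infinite set of atoms, of finitely many species and with masses $m_i$, whose distances $r_{ij}$ have an infimum larger than a core diameter $d_0>0$. Periodic configurations have $N$ atoms per cell, and their energy is counted per cell. We call a potential \textit{short-ranged} if
\begin{equation}
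U(x)=\sum_i E_i(x),
\end{equation}
where the site energy $E_i$ depends only on the atoms within a cutoff $r_c$ of atom $i$. It is smooth, including at the cutoff, bounded below, and invariant under translations, rotations, and permutations of like atoms. Its derivatives are bounded as long as the distances among these atoms stay a fixed amount above $d_0$, and $U$ diverges when a distance tends to $d_0$. The three potentials of Ref.~\cite{bauchy} enter this class once a repulsive core is added and the interactions, including the Coulomb term \cite{wolf}, are smoothly truncated.

We write $g_i=\partial U/\partial x_i$, $H$ for the Hessian, $M$ for the mass matrix, and $D=M^{-1}H$. A configuration is \textit{force-free} if $g=0$, and two potentials are \textit{isostructural} if they have the same force-free configurations. An inherent structure \cite{sw} is a local minimum in a periodic cell. It is nondegenerate if its only zero modes are the three translations. We fix a length $d$ between $d_0$ and $r_c$ that is shorter than any bond of interest, e.g., 1 \AA, and call a configuration \textit{separated} if all $r_{ij}\ge d$. The frequencies $\omega$ of separated inherent structures, whose squares are the eigenvalues of $D$, have a bound $\omega_{\max}$ independent of $N$.

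We now build a family of potentials $U'$ from $U$. The principle is to change variables in a way that is trivial wherever the forces vanish. It is analogous to field redefinitions \cite{kamefuchi} and to phase-equivalent nuclear potentials \cite{ekstein}. The parameters are a polynomial $q$, a scale $\lambda>0$, an integer $n$, and a force threshold $f\le f_0$, where $f_0$ is fixed and arbitrary. Let
\begin{equation}
w=q(D)\,M^{-1}g, \qquad \ell=2r_c(1+\deg q).
\end{equation}
Then $w_i$ is a linear combination of the $g_j$ with $r_{ij}\le\ell$, whose coefficients depend only on the atoms within $\ell$ of $i$. Put $d_1=(d_0+d)/2$, and choose four smooth steps that decrease from 1 to 0: $\theta$ between $1/2$ and $1$, $\eta$ between $\ell$ and $\ell+r_c$, $\zeta$ between $\ell+4r_c$ and $\ell+5r_c$, and $\psi$ between $d_1$ and $d$. We define
\begin{equation}
s_i=\frac{1}{f^2}\sum_j\eta(r_{ij})^2|g_j|^2,\qquad
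e_i=\sum_j\sum_{k\ne j}\zeta(r_{ij})\psi(r_{jk}),\qquad
v_i=\theta(s_i)\,\theta(e_i)\,w_i ,
\end{equation}
and
\begin{equation}
\label{eq:new}
\varphi(x)=x+\frac{v(x)}{n},\qquad
\Phi=\underbrace{\varphi\circ\dots\circ\varphi}_{n\ \rm times},\qquad
U'(x)=\lambda\,U(\Phi(x)).
\end{equation}

We call atom $i$ \textit{active} if $s_i<1$ and $e_i<1$. For any other atom, $v_i$ and all its derivatives vanish. Around an active atom, all forces within $\ell$ are smaller than $f$, and every atom within $\ell+4r_c$ is farther than $d_1$ from its neighbors. In the following, $\|\cdot\|$ is the supremum norm over atoms or the associated operator norm, and $J=\partial v/\partial x$. The constants $c$ and $L$ may depend on $U$, $q$, $d$, $f_0$, and the four steps, but not on $f$, $n$, $N$, or $x$.

\begin{lemma}
\label{lem:v}
There are constants such that $\|v\|\le cf$, $\|J\|\le L$, and $\|J^\top\|\le L$.
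\end{lemma}

\begin{proof}
Because of the core, a ball of given radius holds a bounded number of atoms. Each row and each column of $J$ thus has a bounded number of nonzero entries, and it suffices to bound these for an active atom $i$. There, $|w_i|\le cf$, and the first derivatives of $w_i$ and $e_i$ are bounded. Write $s_i=|y|^2/f^2$ with $y=(\eta(r_{ij})g_j)_j$. Since $|y|<f$ and $y$ has bounded derivatives, those of $s_i$ are at most $c/f$. They enter $J$ multiplied by $w_i$, so that $f$ cancels.
\end{proof}

From now on, $n>L$ is so large that $\|v\|/n<(d-d_0)/8$ for all $f\le f_0$. A pair that contains a moving atom starts beyond $d_1$, and so stays beyond $d_0+(d-d_0)/4$ on the whole segment from $x$ to $\varphi(x)$. This segment therefore consists of configurations, and the derivatives of $U$ near active atoms are bounded along it. The map $\Phi$ is smooth, has a finite range, commutes with the symmetries of $U$, and does not move atoms that are closer than $d_1$. Hence $U'$ is again short-ranged, with site energies $\lambda E_i\circ\Phi$. The same $U'$ applies to every system size and every cell.

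\section{Glass preparation}
\label{sec:glass}

We first compare melt-quenches performed with $U$ and $U'$. The factor $\lambda$ only changes the unit of energy, that is, it multiplies temperatures by $\lambda$ and times by $\lambda^{-1/2}$. We thus take $\lambda=1$ in this section.

\begin{lemma}
\label{lem:close}
For every configuration of $N$ atoms, $|U'-U|\le cf^2N$ and $\|\nabla U'-\nabla U\|\le cf$.
\end{lemma}

\begin{proof}
Let $\delta=U\circ\varphi-U$. Then
\begin{equation}
\delta(x)=\frac1n\int_0^1\sum_i g_i\!\left(x+\frac{t v}{n}\right)\cdot v_i\,\mathrm dt,
\qquad
\nabla\delta=g(\varphi(x))-g(x)+\frac1nJ^\top g(\varphi(x)).
\end{equation}
Only active atoms move, by at most $cf/n$, and the entries of $H$ that involve them are bounded along the segment. Hence every force changes by at most $cf/n$, and the force on an active atom stays below $cf$. Only active atoms contribute to the sum and to the product with $J^\top$. This gives $|\delta|\le cf^2N/n$ and $\|\nabla\delta\|\le cf/n$. Finally, $U'-U=\sum_{l=0}^{n-1}\delta\circ\varphi^l$, and the transposed Jacobian of $\varphi^l$ has a norm of at most $(1+L/n)^l\le e^L$.
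\end{proof}

Consider a fixed cell. Each liquid is equilibrated at a temperature $T_0$, and is then cooled for a time $t_q$ by Langevin dynamics with friction rate $\gamma$, following any schedule $T(t)\ge T_{\min}>0$. The logarithm of the ratio of the two initial Boltzmann densities is at most $2\sup|U'-U|/k_BT_0$. By Girsanov's formula, the cooling adds to the relative entropy the mean of $\int\sum_i|\partial_i(U'-U)|^2/(4\gamma m_ik_BT)\,\mathrm dt$. The relative entropy $\mathcal D$ between the distributions of the entire trajectories therefore obeys
\begin{equation}
\label{eq:kl}
\frac{\mathcal D}{N}\le \frac{2cf^2}{k_BT_0}+\frac{c^2f^2\,t_q}{4\gamma\, m_{\min}k_BT_{\min}} .
\end{equation}
By Pinsker's inequality, the probabilities of any event under the two potentials differ by at most $\sqrt{\mathcal D/2}$. For a given size and schedule, the two quenches thus become indistinguishable as $f\to0$.

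\section{Structural results}
\label{sec:struc}

\subsection{Inherent structures}

The next result is exact for every $f\le f_0$.

\begin{theorem}
\label{th:struc}
The potentials $U$ and $U'$ are isostructural. In every periodic cell, they have the same minima and the same saddle points, with the same number of unstable directions, and $U'=\lambda U$ at all these points.
\end{theorem}

\begin{proof}
If $g(x)=0$, then $v(x)=0$ and $\Phi(x)=x$. The chain rule gives $\nabla U'(x)=0$, and $U'(x)=\lambda U(x)$ in a periodic cell.

Conversely, let $\nabla U'(x)=0$. Since $n>L$, each factor $1+J^\top/n$ in the chain rule is invertible, so that $y=\Phi(x)$ is force-free for $U$ and $v(y)=0$. Write $y=\varphi(x')$. Lemma \ref{lem:v}, applied along the segment from $x'$ to $y$, gives
\begin{equation}
\|y-x'\|=\frac1n\|v(x')-v(y)\|\le\frac Ln\|y-x'\| .
\end{equation}
Hence $x'=y$. Repeating this step $n$ times gives $x=y$.

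In a periodic cell, $\Phi$ is a local diffeomorphism that fixes each stationary point. It therefore preserves the type of that point.
\end{proof}

The partial pair distribution functions, structure factors, bond angles, coordination numbers, Al--O--Al linkages, and oxygen triclusters of each inherent structure are thus identical for $U$ and $U'$. Since the theorem holds in every cell, the relaxed energy $W(h)$ of an inherent structure, as a function of the cell matrix $h$, satisfies
\begin{equation}
\label{eq:W}
W'(h)=\lambda W(h).
\end{equation}
The zero-pressure density is then unchanged. For $\lambda=1$, so are the energy barriers, the stress, and the elastic constants of all orders.

\subsection{Outcome of the quench}

Two potentials with the same minima might still select different ones on cooling. This can be avoided here.

\begin{corollary}
Let $\lambda=1$, and complete the protocol of Sec.~\ref{sec:glass} by a steepest descent. Suppose that the descent under $U$ leads from almost every configuration to a nondegenerate minimum. Then, at fixed $N$, the distribution of the inherent structures obtained with $U'$ tends in total variation to that obtained with $U$ as $f\to0$.
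\end{corollary}

\begin{proof}
By Eq.~(\ref{eq:kl}) and dominated convergence, it is enough to show that a configuration which descends to a nondegenerate minimum $X$ under $U$ also does so under $U'$ for small $f$. We work modulo translations. Take a small closed ball $B$ around $X$ that contains no other stationary point, and $\Delta>0$ such that $U\ge U(X)+3\Delta$ on its boundary. After a finite time, the descent under $U$ is in the interior of $B$ with $U<U(X)+\Delta$. By Lemma \ref{lem:close} and Gronwall's inequality, for small $f$ the descent under $U'$ is then in $B$ with $U'<U(X)+2\Delta$, while $U'>U(X)+2\Delta$ on the boundary. It remains in $B$ and converges to the only stationary point there, which is $X$ by Theorem \ref{th:struc}.
\end{proof}

\section{Vibrational results}
\label{sec:vib}

Although the structure is unchanged, the frequencies can be moved at will.

\begin{theorem}
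\label{th:vib}
Let $\lambda>0$ and $\epsilon>0$, and let $\tau\ge0$ be a continuous function on $[0,\omega_{\max}]$ with $\tau(0)=0$. There exist $q$ and $n$ such that the following holds for every $f\le f_0$, every $N$, and every separated inherent structure. Each normal mode of $U$, of frequency $\omega$, is a normal mode of $U'$ whose frequency satisfies $|\omega'-\tau(\omega)|<\epsilon$.
\end{theorem}

\begin{proof}
Near a separated force-free configuration, $\theta(s_i)=\theta(e_i)=1$. As $g=0$ there, $J=q(D)D$, and the Jacobian of $\Phi$ is $S(D)$, with $S(t)=[1+tq(t)/n]^n$. Using $D^\top H=HD$, we obtain
\begin{equation}
H'=\lambda S(D)^\top HS(D)=\lambda HS(D)^2 .
\end{equation}
Thus $D'=\lambda DS(D)^2$ has the eigenvectors of $D$. Since $n>L$, $S$ is positive on the spectrum, and
\begin{equation}
\label{eq:omega}
\omega'=\sqrt\lambda\;\omega\left[1+\frac{\omega^2q(\omega^2)}{n}\right]^n .
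\end{equation}
Choose a continuous $\tilde\tau$ within $\epsilon/2$ of $\tau$ that is positive for $\omega>0$ and equals $\sqrt\lambda\,\omega$ near zero. The function $\omega^{-2}\ln[\tilde\tau(\omega)/(\sqrt\lambda\,\omega)]$ is continuous in $\omega^2$ on $[0,\omega_{\max}^2]$. By the Weierstrass theorem, there is a polynomial $q$ such that $\sqrt\lambda\,\omega\exp[\omega^2q(\omega^2)]$ is within $\epsilon/4$ of $\tilde\tau$. For this $q$, Eq.~(\ref{eq:omega}) converges uniformly to that expression as $n\to\infty$.
\end{proof}

Let $\mathcal N(\omega)$ be the integrated VDOS of the glass in the large-size limit, assumed continuous with $\mathcal N(0)=0$. Let $\mathcal N_*$ be any target that increases continuously and strictly from 0 to 1 on an interval $[0,\omega_*]$. The function
\begin{equation}
\tau=\mathcal N_*^{-1}\circ\mathcal N
\end{equation}
meets the conditions of the theorem and maps the first spectrum onto the second. The VDOS of $U'$ is then the target, up to a displacement of each frequency by at most $\epsilon$. A target with gaps is treated by filling them with an arbitrarily small weight. Since $q$ and $n$ do not depend on $f$, the threshold can be lowered afterwards to make Eq.~(\ref{eq:kl}) as small as desired.

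In particular, starting from the short-ranged form of Jakse's potential and $\lambda=1$, one obtains a potential with exactly its inherent structures and elastic constants, and with the measured VDOS to any resolution. The conflict between these three properties reported in Ref.~\cite{bauchy} is therefore not intrinsic to classical potentials of finite range.

Three-body terms already suffice to move the spectrum. For a pair potential $\phi_{ij}(r)$, consider
\begin{equation}
\label{eq:three}
U_\kappa=U+\frac\kappa2\sum_i\frac{|g_i|^2}{m_i}
=U+\frac\kappa2\sum_i\frac1{m_i}\sum_{j,k\ne i}\frac{\mathrm d\phi_{ij}}{\mathrm dr}\,\frac{\mathrm d\phi_{ik}}{\mathrm dr}\cos\vartheta_{jik},
\end{equation}
where $\vartheta_{jik}$ is the bond angle at atom $i$. The squared force is familiar from path integrals \cite{takahashi} and from saddle searches \cite{angelani}. The gradient of $U_\kappa$ is $(1+\kappa HM^{-1})g$, and its Hessian at a force-free point is $H+\kappa HM^{-1}H$. If $1+\kappa\omega_{\max}^2>0$, every separated nondegenerate inherent structure is kept, with its energy and elastic constants, while $\omega'^2=\omega^2(1+\kappa\omega^2)$. This offers a one-parameter correction of the Si--O stretching band. However, unlike Eq.~(\ref{eq:new}), it may create additional stationary points, and for $\kappa<0$ it must be switched off at close contacts.

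\section{Elasticity results}
\label{sec:elas}

Equation (\ref{eq:W}) shows that the scale of the moduli is free. We now show that nothing else is. In this section, $U$ and $U'$ are \textit{any} two short-ranged potentials.

\subsection{Far field of a rearrangement}

Let $X$ be a nondegenerate inherent structure in a cell $h$ of volume $V$. Its acoustic tensor $\Gamma(k)$ is the symmetric matrix defined by
\begin{equation}
b\cdot\Gamma(k)b=\frac1V\frac{\mathrm d^2}{\mathrm ds^2}W\big((1+s\,b\otimes k)h\big)\Big|_{s=0}.
\end{equation}
At zero stress, $\Gamma_{\alpha\gamma}=C_{\alpha\beta\gamma\delta}k_\beta k_\delta$, where $C$ is the stiffness tensor, including atomic relaxation. We call $X$ \textit{stable} if $\Gamma(k)$ is positive definite for all $k\neq0$.

A \textit{rearrangement} is a force-free configuration $X+u$ of the infinite periodic repetition of $X$, such that $u$ is bounded and $\sum_{r_{ij}<r}|u_i-u_j|^2<\infty$ for every $r$. This describes a local jump to another minimum, together with the elastic field around it. We define its far field by
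\begin{equation}
\label{eq:A}
A(k)=-\mathrm i\,\frac VN\lim_{t\to0^+}t\,\hat u(tk),\qquad
\hat u(k)=\sum_ju_j\,e^{-\mathrm ik\cdot X_j},
\end{equation}
where the sum is taken as a distribution. Only atomic positions enter this definition.

The following lemma is the atomistic form of Eshelby's dipole field \cite{eshelby}. Closely related statements are known for crystal defects \cite{olson,braun}. We prove the version that we need by the method of long waves \cite{born}.

\begin{lemma}
\label{lem:far}
If $X$ is stable, then $\hat u$ is a continuous function for small $k\ne0$, and
\begin{equation}
\label{eq:far}
A(k)=\Gamma(k)^{-1}Pk
\end{equation}
for a symmetric $3\times3$ matrix $P$.
\end{lemma}

\begin{proof}
\textit{Residual forces.} With $H$ and the second derivatives evaluated at $X$, let
\begin{equation}
R_{ij}=\partial_jE_i(X+u)-\partial_jE_i(X)-\sum_l\partial_j\partial_lE_i\,u_l .
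\end{equation}
Since $u$ is bounded, $R_{ij}$ vanishes beyond a fixed distance. Translation invariance gives $\sum_jR_{ij}=0$. For all but finitely many $i$, Taylor's theorem bounds $R_{ij}$ by the squared relative displacements near $i$, so that $\sum_{ij}|R_{ij}|<\infty$. Both configurations being force-free, $Hu=-\varrho$, with $\varrho_j=\sum_iR_{ij}$.

\textit{Long waves.} Let $\tilde u(k)$ and $\tilde\varrho(k)$ in $\mathbb C^{3N}$ be the Fourier sums taken separately over the $N$ sublattices. Then $H(k)\tilde u=-\tilde\varrho$, where the Hermitian matrix $H(k)$ is built from the terms $H_{ij}e^{\mathrm ik\cdot(X_j-X_i)}$. We expand
\begin{equation}
H(k)=H_0+\mathrm iH_1(k)+H_2(k)+O(|k|^3),
\end{equation}
with $H_1$ real, antisymmetric, and linear in $k$, and $H_2$ quadratic. Let $\T b=(b,\dots,b)$ denote a uniform translation, and $H_0^+$ the inverse of $H_0$ on the complement of the translations. The vector $H_1\T b$ is the first-order change of $g$ under the affine displacement $b\,(k\cdot X_j)$. The total force on a periodic configuration is always zero, so that $\T^\top H_1\T=0$. The periodic displacement that relaxes this force is $\xi=-H_0^+H_1\T b$. The unrelaxed second derivative of the energy is $b\cdot\T^\top H_2\T b$, and therefore
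\begin{equation}
\label{eq:schur}
V\Gamma(k)=\T^\top H_2\T-(H_1\T)^\top H_0^+H_1\T .
\end{equation}
To leading order, this is also the Schur complement of $H(k)$ on the translations. By stability, $H(k)$ is invertible for small $k\ne0$, and $\tilde u$ is continuous there.

The translational component of $\tilde u$ is $\T\hat u/N$. Eliminating the other components gives
\begin{equation}
\label{eq:elim}
\left[V\Gamma(k)+O(|k|^3)\right]\frac{\hat u}{N}
=-\T^\top\tilde\varrho(k)-\mathrm i(H_1\T)^\top H_0^+\tilde\varrho(0)+o(|k|).
\end{equation}
From $\sum_jR_{ij}=0$ and dominated convergence,
\begin{equation}
\T^\top\tilde\varrho(k)=-\mathrm i\sum_{ij}R_{ij}\,k\cdot(X_j-X_i)+o(|k|).
\end{equation}
For a $3\times3$ matrix $F$, let $z^F_j=FX_j+\xi^F_j$ be the relaxed affine displacement, with $\xi^F$ periodic and $Hz^F=0$. Define $P$ by
\begin{equation}
P:F=\sum_{ij}R_{ij}\cdot(z^F_j-z^F_i).
\end{equation}
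The scalar product of $b$ with the right-hand side of Eq.~(\ref{eq:elim}) is then $\mathrm iP:(b\otimes k)+o(|k|)$. This side thus equals $\mathrm iPk+o(|k|)$, which proves Eq.~(\ref{eq:far}).

\textit{Symmetry.} Let $\Omega$ be antisymmetric. A rotated force-free configuration is force-free, so that $z^\Omega=\Omega X$. Rotation invariance gives $\sum_j\partial_jE_i(y)\cdot\Omega(y_j-y_i)=0$ for every $y$. Using this identity at $X$ and at $X+u$, together with its derivative at $X$ in the direction $u$, we find $P:\Omega=-\mathcal B(\Omega u)$, where
\begin{equation}
\mathcal B(y)=\sum_{ij}\left[\partial_jE_i(X+u)-\partial_jE_i(X)\right]\cdot(y_j-y_i).
\end{equation}
The bracket is square-summable, so that $\mathcal B$ is continuous in the $\ell^2$ norm of the local differences of $y$. It vanishes for finitely supported $y$, because both configurations are force-free. Such fields approximate $\Omega u$ in this norm. Indeed, subtract the mean over the shell $r<|X_j|<2r$, cut off linearly across the shell, and use the Poincar\'e inequality there as $r\to\infty$. Hence $P:\Omega=0$.
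\end{proof}

\subsection{Elastic constants}

\begin{theorem}
\label{th:elas}
Let $X$ be a stable inherent structure of both $U$ and $U'$.

(a) Suppose that the potentials share six rearrangements of $X$ with linearly independent far fields. Then $\Gamma'=\lambda\Gamma$ for a constant $\lambda>0$. If $X$ is stress-free for both, then $C'=\lambda C$.

(b) Suppose that $X$ is stress-free and elastically isotropic for both potentials, and that they share one rearrangement whose far field is not everywhere parallel to $k$. Then their Poisson's ratios are equal.

(c) Suppose that the hypotheses giving $\Gamma'=\lambda\Gamma$ in (a) hold along a smooth branch $X(h)$, for all $h$ in a connected open set. Then
\begin{equation}
\label{eq:nonlin}
W'(h)=\lambda W(h)+pV(h)+{\rm const},
\end{equation}
with constant $\lambda$ and $p$. If one of these cells is stress-free for both potentials, then $p=0$.
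\end{theorem}

\begin{proof}
(a) The far fields do not depend on the potential. As they are independent, the six matrices $P$ obtained with $U$ form a basis of the symmetric matrices. Let $\mathcal L$ be the linear map that sends them to the six matrices obtained with $U'$. By Lemma \ref{lem:far},
\begin{equation}
\label{eq:L}
\Gamma'(k)\Gamma(k)^{-1}Pk=\mathcal L(P)k
\end{equation}
for every symmetric $P$ and every $k\ne0$. Take $P=a\otimes a$. The symmetric matrix $\mathcal L(P)$ annihilates every $k$ orthogonal to $a$, and so equals $\mu(a)\,a\otimes a$ for some scalar $\mu(a)$. Equation (\ref{eq:L}) now states that every $a$ not orthogonal to $k$ is an eigenvector of $\Gamma'(k)\Gamma(k)^{-1}$, with eigenvalue $\mu(a)$. This matrix is therefore a multiple of the identity. For any two wave vectors, some $a$ is orthogonal to neither, so that the multiple is a constant $\lambda$. It is positive by stability.

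At zero stress, $Q=C'-\lambda C$ satisfies $Q_{\alpha\beta\gamma\delta}b_\alpha k_\beta b_\gamma k_\delta=0$ for all $b$ and $k$. With the major symmetry, this gives $Q_{\alpha\beta\gamma\delta}=-Q_{\alpha\delta\gamma\beta}$. A tensor that is symmetric in $(\alpha,\beta)$ and antisymmetric in $(\beta,\delta)$ vanishes.

(b) Let $K$ and $G$ be the bulk and shear moduli, and $|k|=1$. The longitudinal and transverse parts of Eq.~(\ref{eq:far}) are $A_L=k\cdot Pk/(K+4G/3)$ and $A_T=[Pk-(k\cdot Pk)k]/G$. The gradient $\nabla_S$ of $k\cdot Pk$ on the unit sphere is $2[Pk-(k\cdot Pk)k]$. Since $(K+4G/3)/2G=(1-\nu)/(1-2\nu)$, we obtain
\begin{equation}
\label{eq:nu}
A_T(k)=\frac{1-\nu}{1-2\nu}\,\nabla_SA_L(k).
\end{equation}
As $A_T$ does not vanish identically, this determines $\nu$ from the positions alone.

(c) By (a), $\Gamma'=\lambda(h)\Gamma$, and $\lambda(h)$ is smooth. Fix $h_0$ and $k\neq0$, and let $Z(b)=W((1+b\otimes k)h_0)$, and likewise $Z'$. The Hessian of $Z$ is $V$ times the acoustic tensor of the deformed cell at the wave vector $(1+b\otimes k)^{-\top}k$. It is thus invertible, and $\partial_\alpha\partial_\beta Z'=\lambda\,\partial_\alpha\partial_\beta Z$. The symmetry of third derivatives gives
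\begin{equation}
\partial_\gamma\lambda\;\partial_\alpha\partial_\beta Z=\partial_\alpha\lambda\;\partial_\gamma\partial_\beta Z .
\end{equation}
Contracting with the inverse Hessian yields $3\,\partial_\gamma\lambda=\partial_\gamma\lambda$. Since the matrices $b\otimes k$ span all matrices, $\lambda$ is constant.

The function $Y=W'-\lambda W$ is rotation invariant and has a zero acoustic tensor. We end with the classical argument for such null Lagrangians \cite{ball}. Expand $Y$ about any cell in the Green strain, with first- and second-order coefficients $V\sigma$ and $VQ$. The acoustic tensor vanishes if
\begin{equation}
|b|^2\,k\cdot\sigma k+Q_{\alpha\beta\gamma\delta}b_\alpha k_\beta b_\gamma k_\delta=0 .
\end{equation}
The second term is unchanged when $b$ and $k$ are exchanged. Hence $\sigma$ is a multiple $p(h)$ of the identity, and $\mathrm dY=p\,\mathrm dV$. Along $(1+s\,b\otimes k)h$, both $Y$ and $V$ are affine in $s$, so that $\mathrm dp/\mathrm ds=0$ whenever $b\cdot k\ne0$. These directions also span all matrices, and $p$ is constant. It is the difference $\sigma'-\lambda\sigma$ of the two stresses, and vanishes if both do.
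\end{proof}

Part (c) implies that dimensionless nonlinear properties, such as the pressure derivative of the bulk modulus, are also fixed by the structure and the stress-free cell. Some hypothesis beyond sharing $X$ is needed, since a monatomic Bravais lattice is force-free for every potential and at every strain. The finite range is needed too, since adding a function of the total volume to the energy changes $K$ without changing any force \cite{das}.

\subsection{Calcium aluminosilicate glass}

Theorem \ref{th:elas} and Eq.~(\ref{eq:W}) give the best moduli that can be reached without changing the structure. With $\rho_K=K/K_{\rm exp}$ and $\rho_G=G/G_{\rm exp}$, the larger of the two relative errors has the minimum
\begin{equation}
\min_\lambda\max\left(|\lambda\rho_K-1|,|\lambda\rho_G-1|\right)=\frac{|\rho_K-\rho_G|}{\rho_K+\rho_G},
\end{equation}
which is attained at $\lambda=2/(\rho_K+\rho_G)$. Tab.~\ref{tab:elas} evaluates it from the data of Ref.~\cite{bauchy}. We assume here that the short-ranged forms of the potentials keep the published moduli and satisfy the hypothesis on rearrangements.

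\begin{table}[h]
\caption{\label{tab:elas} Moduli (GPa) reported in Ref.~\cite{bauchy}, their largest relative error, and the smallest error attainable at fixed structure. The published error bars give an uncertainty of one to two percentage points in the last column. The experimental values refer to a slightly different composition.}
\begin{tabular}{|l|l|l|l|l|l|l|}
\hline
Potential & $K$ & $G$ & $K/G$ & Error & Best $\lambda$ & Smallest error\\
\hline
Matsui & 54.7 & 28.8 & 1.90 & 29\% & 1.33 & 6\%\\
Jakse & 64.9 & 38.1 & 1.70 & 16\% & 1.05 & 12\%\\
Delaye & 95.6 & 53.0 & 1.80 & 48\% & 0.74 & 9\%\\
Experiment & 77.5 & 35.9 & 2.16 & & & \\
\hline
\end{tabular}
\end{table}

The shear moduli of the three models span a factor of 1.84, but their ratios $K/G$ span only a factor of 1.11. The models are not exactly isostructural, so that the theorem does not predict this agreement. Nevertheless, their disagreement lies mostly in the one direction that it leaves free. The ranking also changes. Jakse's potential has the best moduli as published, but the largest error that no isostructural modification can remove.

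\section{Discussion}
\label{sec:dis}

Taken together, the three theorems classify the short-ranged potentials that are isostructural with a given one, for a glass that is stable and stress-free under both and has enough rearrangements. Their stiffness tensors form the single ray $\lambda C$. On each point of this ray, every VDOS can be approached.

First, this settles what each kind of validation can show. Agreement with the measured VDOS cannot be inferred from the inherent structures, even when these are supplemented by all energies, barriers, and elastic constants. Conversely, it can be obtained without correcting a single mode shape. Learned maps from structure to spectrum \cite{linear} can therefore hold only within a restricted class of potentials. On the other hand, an error in Poisson's ratio requires a change of structure, that is, of the landscape or of the minimum selected by the quench. This gives one precise meaning to the empirical link between Poisson's ratio and glass structure \cite{rouxel}. It also suggests fitting a potential in three successive steps: the structure and $\nu$, then $\lambda$, and finally the VDOS.

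Second, our results complement what is known for narrower classes of potentials. An equilibrium pair distribution determines a pair potential \cite{henderson}, and pair forces have been recovered numerically, up to a scale, from one amorphous configuration \cite{gendelman}. Equation (\ref{eq:three}) shows that the harmonic spectrum ceases to be determined by the inherent structures as soon as three-body terms are allowed. Elastic constants and low frequencies of disordered packings have also been tuned independently by numerical optimization \cite{zu}. There, the packing is allowed to relax, or only one sample is constrained. Theorem \ref{th:elas} shows that the ratios of the moduli cannot be tuned once the rearrangements must be preserved as well.

Finally, the results have definite limits. They concern inherent structures, harmonic frequencies, and athermal moduli, and the thermal broadening of the structure does change with the frequencies. The new spectrum appears in MD only at temperatures where thermal forces are well below $f$, whereas Eq.~(\ref{eq:kl}) is useful for small $f$. The range of $U'$ generally grows as $\epsilon$ decreases, and we have not assessed its cost. Theorem \ref{th:elas} does not cover untruncated Coulomb forces. Its hypothesis on rearrangements is in line with the local jumps and Eshelby fields found in simulated glasses \cite{albaret,damart}, but we have not proved it for the CAS potentials.

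\section{Conclusion}
\label{sec:ccl}

We have determined which vibrational and elastic properties follow from the inherent structures of a glass, among all potentials of finite range. The harmonic VDOS does not, and it remains arbitrary even when the energies and the elastic constants are also given. The elastic constants do, up to one common factor, provided that the glass has enough local rearrangements. Consequently, the compromise between structure, vibrations, and elasticity observed for calcium aluminosilicate potentials can be removed for the spectrum and for the overall stiffness, whereas Poisson's ratio can be corrected only by changing the structure.

\end{document}
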